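\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\trdeg}{trdeg}

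\title{Surjective derivations with classical flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study polynomial vector fields along which every polynomial has a polynomial primitive. Cerveau's problem, in $n$ variables, asks whether such a vector field must be locally finite. We prove that it must, in every dimension, when the generic solution is classical in the sense of Umemura, and in particular when it is Liouvillian. This assumption is automatic when there are $n-2$ independent rational first integrals. The non-classical case is left open. We also show that a finitely generated algebra of classical functions closed under differentiation and integration consists of exponential polynomials, either in $t$ or in $\log(t-t_0)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A system of polynomial differential equations
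\begin{equation}\tag{$\dagger$}\label{system}
\begin{cases}
x_1' = P_1(x_1,\dots,x_n)\\
\quad\vdots\\
x_n' = P_n(x_1,\dots,x_n)
\end{cases}
\end{equation}
is the same thing as a derivation $D=\sum P_i\frac{\partial}{\partial x_i}$ of $A=\CC[x_1,\dots,x_n]$. We ask when $D:A\to A$ is surjective. In dynamical terms, the integral of any polynomial along an arc of trajectory should be the difference of the values of another polynomial at the endpoints.

There is one evident source of examples. Recall that $D$ is \emph{locally finite} if each element of $A$ lies in a finite dimensional $D$-stable subspace, and that a \emph{slice} is an element $\tau$ with $D\tau=1$. A locally finite derivation with a slice is surjective, the model being
\[\frac{\partial}{\partial x_1}+a_2x_2\frac{\partial}{\partial x_2}+\dots+a_nx_n\frac{\partial}{\partial x_n}.\]
Cerveau \cite{Cer} asserted that for $n=2$ every surjective derivation has this form in suitable coordinates. In higher dimension, the existence of such coordinates involves the cancellation problem and the linearization problem for torus actions. The part of the question that concerns the differential equation is the following, which we call Cerveau's problem.

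\begin{problem*}
Is every surjective derivation of $\CC[x_1,\dots,x_n]$ locally finite?
\end{problem*}

It is an algebraic counterpart of Katok's conjecture on cohomology-free vector fields (see \cite{For}). The earlier work closest to ours concerns dimension at most two. A surjective derivation of $\CC[x_1,x_2]$ with divergence zero is locally nilpotent, see Stein \cite{Ste} and Berson, van den Essen and Maubach \cite{BEM}. Gurjar, Masuda and Miyanishi \cite{GMM} pointed out a gap in Cerveau's proof. They treated affine curves, as well as factorial surfaces with constant units on which $D$ has a non-constant regular first integral.

The difficulty is that the degree of a primitive is not controlled by the degree of the integrand, so that a direct count of dimensions proves nothing. We overcome this when the generic solution of (\ref{system}) is \emph{classical}, meaning that it can be obtained by successively solving algebraic equations, solving linear differential equations, and substituting into abelian functions (Definition \ref{def: classical}). Liouvillian solutions are classical.

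Here is the idea of the proof. Let $\tau$ be a slice and $f\in A$. All the functions $\tau^jf$ have primitives, and we show that these primitives have uniformly bounded poles at each step of a classical tower. It follows that $f$ satisfies a linear differential equation in $\tau$. After fixing the values of the first integrals, the polynomials of degree at most $N$ then give a connection on a curve, of rank comparable to some power $N^d$. Its differential Galois group shows that only $O(N^{d-1})$ of its de Rham classes can acquire a primitive in $A$, however large the degree of that primitive. Comparing with Deligne's index formula leaves two possibilities, and one of them requires a non-constant unit.

\begin{theorem*}
Let $A$ be a normal affine domain over $\CC$ with $A^\times=\CC^\times$, for instance a polynomial ring in any number of variables. For a $\CC$-derivation $D$ of $A$, the following are equivalent:
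\begin{enumerate}[(a)]
\item $D$ is surjective and its generic solution is classical,
\item $D$ is locally finite and has a slice,
\item $A=R[\tau]$ is a polynomial ring over a subalgebra $R$, and $D=\frac{\partial}{\partial\tau}+\delta$ for a diagonalizable derivation $\delta$ of $R$.
\end{enumerate}
\end{theorem*}

One arbitrary equation of order one may be added on top of a classical system (Proposition \ref{prop: order one}). This yields a statement with no assumption on the nature of the solutions, which contains Cerveau's planar assertion:

\begin{corollary*}
A surjective derivation of $\CC[x_1,\dots,x_n]$ with $n-2$ algebraically independent rational first integrals is locally finite.
\end{corollary*}

Without the assumption on units there is a second family of examples, the simplest being $\CC[t,t^{-1},\log t]$. For algebras of classical functions there is no third:

\begin{corollary*}
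Let $B$ be a finitely generated $\CC$-algebra of classical meromorphic functions on a domain of the $t$-plane. Assume that $B$ contains the derivative and a primitive of each of its elements. Then either all elements of $B$ are of the form $\sum p_j(t)e^{\lambda_jt}$, or there is $t_0\in\CC$ such that they are all locally of the form $\sum (t-t_0)^{\alpha_j}p_j(\log(t-t_0))$. Here the sums are finite and the $p_j$ are polynomials.
\end{corollary*}

We stress that we do not solve Cerveau's problem in full. Our results show that a counterexample, if there is one, has a non-classical generic solution.

Two ideas in the proof have antecedents in symbolic computation. Bounding the poles of solutions of linear equations, one step of a tower at a time, is the method of Risch \cite{Ris} and of Singer \cite{Sin} for Liouvillian fields. We need a bound for arbitrary algebraic groups, which is moreover uniform as the right-hand side runs over a vector space over the base field, rather than over the constants. Functions whose iterated integrals all stay in a given class were studied by Chen \cite{Che}, who calls them stable.

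Section \ref{sec: prelim} collects the facts that we quote. Section \ref{sec: primitives} bounds primitives in classical extensions. The main theorem is proved in Section \ref{sec: criteria}, where we first assume that there are no first integrals and then remove that assumption. Section \ref{sec: applications} contains the applications. In Section \ref{sec: generalizations} we explain the role of each hypothesis.

\section{Preliminaries}\label{sec: prelim}

All fields have characteristic zero. The derivation of a differential field is denoted by $D$, and $\ol{L}$ is an algebraic closure of $L$. A \emph{differential module} over $L$ is a finite dimensional vector space with an additive operator $\nabla$ satisfying the Leibniz rule. An element of an extension of $L$ is \emph{D-finite} over $L$ if its derivatives span a finite dimensional $L$-vector space. Such elements form a differential ring.

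\subsection{Classical extensions}

Let $G$ be a connected algebraic group over the constants of $L$. An extension $L(g)$, where $g$ is a point of $G$, is \emph{$G$-primitive} if the logarithmic derivative $(Dg)g^{-1}$ belongs to $\Lie(G)\otimes L$. We allow it to contain new constants. For example, adjoining a transcendental constant is $G_a$-primitive, and adjoining a fundamental matrix of a linear system is $\mathrm{GL}_r$-primitive.

\begin{definition}\label{def: classical}
A differential field $K\supset L$ is \emph{classical over $L$} if it embeds over $L$ in the last field of a tower $L=L_0\subset\dots\subset L_m$ in which each step is finite, or $G$-primitive for some $G$. A derivation of an affine domain $A$ over $\CC$ has \emph{classical generic solution} if $\Frac A$ is classical over $\CC$.
\end{definition}

This is Umemura's notion \cite{Ume}, with new constants allowed so as to accommodate first integrals. Taking composita shows that it is transitive and stable under extension of the base field.

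\begin{fact}[{\cite[Chapter VI, \S\S 7 and 9]{Kol}}]\label{fact: kolchin}
Let $L$ be an algebraically closed differential field with constants $C$, and $K$ a $G$-primitive extension with the same constants. Then there is a connected algebraic group $H$ over $C$ such that $K=L(h)$ is $H$-primitive, with $h$ a generic point of $H$ over $L$.
\end{fact}

\begin{fact}[{see \cite[Chapter II, \S 1]{Kol} and \cite[Chapter 1]{vdPS}}]\label{fact: constants}
Let $K$ be a differential field with constants $C$. Then $C$ is algebraically closed in $K$, and $K$ is linearly disjoint over $C$ from the constants of any extension. If $R$ is a $C$-algebra with the zero derivation, every differential ideal of $K\otimes_CR$ is generated by its intersection with $R$. If $R$ is a field, it is the field of constants of $\Frac(K\otimes_CR)$.
\end{fact}

\begin{fact}[Seidenberg \cite{Sei}]\label{fact: seidenberg}
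A derivation of a noetherian domain containing $\mathbb{Q}$ preserves its normalization.
\end{fact}

\begin{fact}[Fuchs, Poincar\'e, Matsuda \cite{Mat}]\label{fact: matsuda}
Let $K$ be a differential function field in one variable over an algebraically closed differential field $L$. Suppose that $D$ preserves every valuation ring of $K$ containing $L$. Then $K$ is generated over $L$ by a solution of a Riccati equation, or is $G$-primitive for an elliptic curve $G$, or is generated over $L$ by constants.
\end{fact}

\subsection{Connections on curves}

Let $U$ be a smooth affine curve over an algebraically closed field $C$, with function field $F$, and let $D$ be a nowhere vanishing vector field on $U$. By a \emph{connection} on $U$ we mean a finitely generated $\calO(U)$-module $\calM$ with an operator $\nabla$ satisfying the Leibniz rule for $D$. It is automatically projective. We write $h^0(\calM)$ and $h^1(\calM)$ for the dimensions over $C$ of the kernel and cokernel of $\nabla$.

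Let $P$ be a point at infinity of $U$, with uniformizer $s$, and let $M$ be a differential module over $F$. By the Levelt--Turrittin theorem \cite[Chapter 3]{vdPS}, over some field $F'=C((s^{1/e}))$ there is a decomposition
\[M\otimes_FF'=\bigoplus_q M_q,\qquad q\in s^{-1/e}C[s^{-1/e}],\]
where $M_q$ is the tensor product of a regular singular module with the rank one module generated by $\exp(q)$. This decomposition is functorial, and the \emph{weights} $q$ add under tensor product. The degree of $q$ in $s^{-1}$ is its \emph{slope}, the slope of $0$ being $0$. The \emph{irregularity} $\Irr_P(M)$ is the sum of the slopes, counted with multiplicities $\dim M_q$.

\begin{fact}[{Deligne \cite[Chapter II]{Del}, see also \cite[Theorem 2.9.9]{Kat}}]\label{fact: index}
For a connection $\calM$ of rank $r$ on $U$ we have
\[h^0(\calM)-h^1(\calM)=r\chi(U)-\sum_{P\notin U}\Irr_P(F\otimes\calM),\]
where $\chi(U)$ is the Euler characteristic. Moreover, a connection on $\Spec C[w,w^{-1}]$ with regular singularities has a basis on which $w\frac{d}{dw}$ acts by a constant matrix.
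\end{fact}

The following standard consequence will be useful.

\begin{lemma}\label{lem: slope one}
Let $\calM$ be a connection on $\Spec C[\tau]$, for $D=\frac{d}{d\tau}$, whose slopes at infinity are at most $1$. Then $\nabla$ is locally finite on $\calM$.
\end{lemma}

\begin{proof}
We use induction on the rank $r$, and assume $r>0$. Choose a weight, and write it as $\lambda\tau$ plus terms of slope less than $1$. The connection $\nabla-\lambda$ has irregularity less than $r$. By Fact \ref{fact: index}, there is $m\neq0$ with $\nabla m=\lambda m$. The operator $\nabla$ is locally finite on $C[\tau]m$, and on $\calM/C[\tau]m$ by induction, hence on $\calM$.
\end{proof}

\section{Primitives in classical extensions}\label{sec: primitives}

We will show that an element of a classical field having all its iterated integrals in that field is D-finite. To argue by induction along a tower, we need a statement about systems.

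\begin{definition}
An extension of differential fields $L\subset K$ has \emph{bounded primitives} if, for every differential module $M$ over $K$ and every finite dimensional $L$-subspace $N\subset M$, the set $\nabla^{-1}(N)$ spans a finite dimensional $L$-vector space.
\end{definition}

Note that $\nabla^{-1}(N)$ is only a vector space over the constants, usually of infinite dimension. Finite extensions clearly have bounded primitives.

\begin{lemma}\label{lem: permanence}
\begin{enumerate}
\item If $L\subset L'$ and $L'\subset K$ have bounded primitives, so does $L\subset K$.
\item If $K$ is a finitely generated field extension of $L$ and $\ol{L}\subset\ol{L}K$ has bounded primitives, so does $L\subset K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ and $N$ be as in the definition, and $S=\nabla^{-1}(N)$.

(1) The $L'$-span $M'$ of $S$ is finite dimensional, because $\nabla S\subset L'N$. The operator $\nabla$ sends $M'$ into $M''=M'+L'N$. Complete a basis of $M'$ to a basis of $M''$. Make $M''$ a differential module over $L'$ by keeping $\nabla$ on $M'$ and sending the new basis vectors to zero. In this module, $S$ is still sent into $N$. Hence its $L$-span is finite dimensional.

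(2) The algebraic closure $L_1$ of $L$ in $K$ is finite over $L$, and $\ol{L}K=\ol{L}\otimes_{L_1}K$. The $\ol{L}$-span of $S$ in $\ol{L}\otimes_{L_1}M$ is finite dimensional. Therefore so is its $L_1$-span in $M$.
\end{proof}

\subsection{Bounding poles}

The next lemma reduces a bound on poles for all linear systems to a property of the field. The valuation of a vector is the minimum of the valuations of its entries.

\begin{lemma}\label{lem: local}
Let $v$ be a discrete valuation of a differential field $K$, trivial on $\mathbb{Q}$, whose valuation ring is stable under $D$. Assume that there is an integer $c$ such that
\begin{equation}\tag{$\ast$}\label{star}
v(Dy/y)\leq c\quad\text{for all }y\in K^\times\text{ with }v(y)\neq0.
\end{equation}
Let $\nabla=D+Q$ on $K^r$, with $Q$ a matrix over $K$, and let $S\subset K^r$. If $v$ is bounded below on $\nabla S$, then it is bounded below on $S$.
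\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer. We have $v(Dx)\geq v(x)-1$ for all $x$. Let $K^*$ be a non-principal ultrapower of $K$ indexed by $\mathbb{N}$, with value group $\mathbb{Z}^*$. Put
\begin{align*}
\calO&=\{x\in K^*: v(x)\geq -j\text{ for some }j\in\mathbb{N}\},\\
\mathfrak{m}&=\{x\in K^*: v(x)\geq j\text{ for all }j\in\mathbb{N}\}.
\end{align*}
Both are stable under $D$, and $\mathcal{K}=\calO/\mathfrak{m}$ is a differential field containing $K$.

Suppose that $(s_j)$ is a sequence in $S$ with strictly decreasing valuations. For $1\leq i\leq r+1$, let $m_i$ be the class of $(s_{ij})_j$, the index being the product of $i$ and $j$. The values $n_i=v(m_i)\in\mathbb{Z}^*$ are negative and infinite, and their pairwise differences are infinite. Put $\mu_i=\pi^{-n_i}m_i$ and $b_i=n_iD\pi/\pi\in\calO$. Then $v(\mu_i)=0$ and
\[\nabla\mu_i+b_i\mu_i=\pi^{-n_i}\nabla m_i\]
has its entries in $\mathfrak{m}$. So each $\mu_i$ spans a rank one submodule of $\mathcal{K}^r$.

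By the Jordan--H\"older theorem, two of these $r+1$ submodules are isomorphic. Thus there are $i\neq j$ and $x\in\calO\setminus\mathfrak{m}$ with $Dx/x\equiv b_j-b_i$ modulo $\mathfrak{m}$. The element $y=x\pi^{n_i-n_j}$ satisfies $v(y)\neq0$ and $Dy/y\in\mathfrak{m}$. This contradicts (\ref{star}), which holds in $K^*$ by \L o\'s's theorem.
\end{proof}

\begin{proposition}\label{prop: step}
Let $L\subset K$ be a $G$-primitive extension, and assume that $L$ and $K$ have the same algebraically closed field of constants $C$. Then $L\subset K$ has bounded primitives.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: permanence} and Fact \ref{fact: kolchin}, we may assume that $L$ is algebraically closed and that $K=L(h)$ is $H$-primitive, with $h$ generic. There is a normal projective variety $X$ over $C$ containing $H$ as a dense open subset, to which the action of $H$ by left translations extends (normalize the compactification of \cite[Theorem 5.2.2]{Bri}). Identify $K$ with $L(X)$.

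The derivation $D$ is the sum of the derivation acting on coefficients and of an $L$-linear combination of vector fields of the action. It therefore preserves the local ring of every prime divisor $Y$ of $X_L$. Let $v_Y$ be the valuation of $Y$, and call $Y$ \emph{invariant} if $D$ also preserves the maximal ideal. If $Y$ is not invariant, then $v_Y(Dy/y)=-1$ whenever $v_Y(y)\neq0$, so (\ref{star}) holds. We will show that there are finitely many invariant divisors, and that they also satisfy (\ref{star}).

Let $\Omega=K(X)=\Frac(K\otimes_CC(X))$, with $D$ acting as zero on $C(X)$. Let $u\in H(C(X))$ be the tautological point. The point $hu\in H(\Omega)$ is generic over $L$ and has the same logarithmic derivative as $h$. So $h\mapsto hu$ defines a differential $L$-embedding $\iota:K\to\Omega$. For a prime divisor $Y$ of $X_L$, we have $v_Y=w\circ\iota$, where $w$ is the valuation of the prime divisor $Z=h^{-1}Y_K$ of $X_K$.

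Assume that $Y$ is invariant. Then the ideal of $Z$ is differential, so $Z$ comes from a divisor $Z_0$ of $X$ by Fact \ref{fact: constants}. If $Z_0$ contained a point $u_0\in H(C)$, then the generic point $hu_0$ would lie on $Y$. Hence $Z_0$ is a component of $X\setminus H$. It is stable under $H$, so $Y=(Z_0)_L$. There are thus finitely many invariant divisors.

We check (\ref{star}) for this $Y$. Let $\pi\in C(X)$ be a uniformizer along $Z_0$, and write the completion of $C(X)$ as $\kappa((\pi))$. The completion of $\Omega$ at $w$ is then $\kappa'((\pi))$, where $\kappa'=\Frac(K\otimes_C\kappa)$. The derivation $D$ acts on it coefficient by coefficient, and the constants of $\kappa'$ are $\kappa$. Let $y\in K^\times$ satisfy $v_Y(y)=m\neq0$ and $v_Y(Dy/y)\geq\ell\geq1$. The coefficients of $\pi^m,\dots,\pi^{m+\ell-1}$ in $\iota(y)$ are constant, so we can write
\[\iota(y)=y_0(1+\varepsilon),\qquad y_0\in C(X),\quad w(\varepsilon)\geq\ell.\]

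Now view $\Omega$ as the function field of $H\times X$ over $L$, and let $H$ act by $\gamma\cdot(h,u)=(h\gamma^{-1},\gamma u)$. This action preserves the product $hu$ and the divisor $H\times Z_0$. Hence each $\eta\in\Lie(H)$ gives a derivation of $\Omega$ that vanishes on $\iota(K)$ and does not decrease $w$. On $C(X)$, it is the vector field $\eta_X$ of the action on $X$. Applying it to $\iota(y)$ gives
\[w(\eta_Xy_0/y_0)\geq\ell.\]
Fix a $C$-derivation $\theta$ of the local ring of $Z_0$ with $\theta\pi=\pi$. As $H$ is open in $X$, we can write $\theta=\sum b_i(\eta_i)_X$ with $b_i\in C(X)$. Choose $c\geq0$ with $w(b_i)\geq-c$ for all $i$. Then $w(\theta y_0/y_0)\geq\ell-c$. But $\theta y_0/y_0$ is congruent to $m\neq0$ modulo $\pi$. Therefore $\ell\leq c$, which proves (\ref{star}).

Finally, let $\nabla=D+Q$ on $K^r$, let $N\subset K^r$ be finite dimensional over $L$, and $S=\nabla^{-1}(N)$. By Lemma \ref{lem: local}, every $v_Y$ is bounded below on $S$. All but finitely many $Y$ are not invariant and are not poles of $Q$ or of elements of $N$. Along such a divisor $\nabla$ increases the order of any pole, so $v_Y\geq0$ on $S$. Thus $S\subset H^0(X_L,\calO(\Delta))^r$ for some divisor $\Delta$, and this space is finite dimensional over $L$.
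\end{proof}

\subsection{Iterated integrals}

\begin{proposition}\label{prop: D-finite}
Let $K$ be a differential field with algebraically closed field of constants $C$, and assume that $K$ is classical over $C$. Let $\tau,f\in K$ with $D\tau=1$. If $\tau^jf\in DK$ for all $j\geq0$, then $f$ is D-finite over $C(\tau)$.
\end{proposition}

\begin{proof}
Embed $K$ in the last field of a tower $C=L_0\subset\dots\subset L_m$ as in Definition \ref{def: classical}, and let $C'$ be the field of constants of $\ol{L_m}$. The fields $L_iC'(\tau)$ form a tower of finite or primitive extensions, all with constants $C'$. By Proposition \ref{prop: step} and Lemma \ref{lem: permanence}, the extension $C'(\tau)\subset L_mC'$ has bounded primitives.

Choose $I_j\in K$ with $DI_j=\tau^jf$. Taking $N=C'(\tau)f$, we see that the $I_j$ span a finite dimensional space over $C'(\tau)$. It contains the elements
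\[f_{j+1}=\frac{1}{j!}\sum_{i=0}^j(-1)^i\binom{j}{i}\tau^{j-i}I_i,\]
which satisfy $Df_1=f$ and $Df_{j+1}=f_j$. A linear relation among the $f_j$ is a linear differential equation for the one with the largest index. So some $f_j$ is D-finite over $C'(\tau)$, and hence so is $f$. Since $K$ and $C'$ are linearly disjoint over $C$, an equation for $f$ with coefficients in $C'[\tau]$ gives one with coefficients in $C[\tau]$.
\end{proof}

\section{Criteria for local finiteness}\label{sec: criteria}

\subsection{The case without first integrals}

Here we assume nothing about normality or units. This is necessary, as these properties may be lost when the first integrals are given generic values.

\begin{theorem}\label{theo: no integral}
Let $B$ be an affine domain over an algebraically closed field $C$, and $D$ a surjective $C$-derivation of $B$. Assume that $K=\Frac B$ has field of constants $C$ and is classical over $C$. Then either:
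\begin{itemize}
\item $D$ is locally finite, or
\item there is $t\in B^\times$ with $Dt=1$ such that $tD$ is locally finite.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a slice $\tau\in B$. Let $F$ be the algebraic closure of $C(\tau)$ in $K$, and $d=\trdeg(K/F)$. By Proposition \ref{prop: D-finite}, all elements of $B$ are D-finite over $F$. Note that $K\otimes_FF'$ is a domain for every field extension $F'$ of $F$.

The normalization $\wt{B}$ of $B$ is stable under $D$ by Fact \ref{fact: seidenberg}. By the Leibniz rule, so is the conductor $\mathfrak{c}=\{b:b\wt{B}\subset B\}$, which is a non-zero ideal of $\wt{B}$ contained in $B$. The variety $\Spec\wt{B}$ maps dominantly to the normalization of $\Spec C[\tau]$ in $F$. Its image $U$ is a smooth affine curve with $\calO(U)=F\cap\wt{B}$. So $D$ is a vector field on $U$. As $D\tau=1$, neither $D$ nor $d\tau$ vanishes at any point of $U$.

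If $d=0$, then $\wt{B}=\calO(U)$. This ring has no proper non-zero differential ideal, so $1\in\mathfrak{c}$ and $B=\calO(U)$. Surjectivity and Fact \ref{fact: index} give $\chi(U)=1$. Hence $U$ is an affine line, $B=C[\tau]$, and we are done. From now on we assume $d\geq1$.

\begin{claim}\label{claim: coherent}
Finitely many elements of $B$ and all their derivatives generate a finitely generated $\calO(U)$-module.
\end{claim}

\begin{proof}[Proof of claim]
Let $\calN\subset\wt{B}$ be this module. The space $F\calN$ is finite dimensional. Choose a finitely generated submodule of $\calN$ that contains the given elements and spans $F\calN$. Its localization at all but finitely many points of $U$ is stable under $D$, hence equal to that of $\calN$. So it suffices to show that each localization $\calN_P$, for $P\in U$, is finitely generated.

Let $v$ be the valuation of a component of the fiber of $\Spec\wt{B}$ over $P$. Let $F_P\subset K_v$ be the completions. Choose $x_1,\dots,x_d\in K$ whose residues at $v$ are algebraically independent over $C$. They are algebraically independent over $F_P$. The domain $K\otimes_FF_P$ is algebraic over $F_P[x_1,\dots,x_d]$, so each of its non-zero ideals meets this subring non-trivially. It follows that $K\otimes_FF_P\to K_v$ is injective. Thus $v$ defines a norm on the finite dimensional space $F\calN\otimes_FF_P$. Since $F_P$ is complete, the unit ball is a lattice. It contains $\calN_P$, which is therefore finitely generated.
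\end{proof}

Let $\calM$ be the connection on $U$ generated by $1$ and a finite set of generators of $B$. Let $\calN_0\subset\mathfrak{c}$ be the connection generated by a non-zero element of $\mathfrak{c}$. Taking products inside $\wt{B}$, put
\[\calN_N=\calN_0\calM^N\subset\mathfrak{c}\subset B,\qquad M=F\calM,\qquad r_N=\dim_FF\calN_N.\]
The spaces $M^N$ exhaust the $d$-dimensional affine $F$-algebra $FB$, so $\dim_FM^N$ is eventually a polynomial of degree $d$ in $N$. Fix $e$ with $F\calN_0\subset M^e$. Then $\dim M^N\leq r_N\leq\dim M^{N+e}$, so $r_N$ is comparable to $N^d$.

\begin{claim}\label{claim: h1}
We have $h^1(\calN_N)=O(N^{d-1})$.
\end{claim}

\begin{proof}[Proof of claim]
Every element of $\calN_N$ is $Db$ for some $b\in B$. If such a $b$ lies in $F\calN_N$, then it lies in $\calN_N$, because $D$ increases the order of a pole at any point of $U$. Hence $h^1(\calN_N)\leq\dim_CZ_N$, where $Z_N$ is the kernel of $D$ on $FB/F\calN_N$.

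Let $E$ be a Picard--Vessiot extension of $F$ for $M$, with Galois group $G$ and Lie algebra $\g$ (see \cite[Chapters 1 and 2]{vdPS}). Let $V$ be the kernel of $D$ on $FB\otimes_FE$. It is a domain, on which $G$ acts by automorphisms, and $V^G=C$. The solution spaces of $M^N$ and $F\calN_N$ are subrepresentations $V_N$ and $W_N$ of $V$. We have $\dim_CV_N=\dim_FM^N$ and $W_N\subset V_{N+e}$. Moreover $Z_N=(V/W_N)^G$, and $G$ acts faithfully on $V_1$.

The invariants of $\g$ in $V$ are integral over $V^G$, hence equal to $C$. In particular $\g\neq0$, since $d\geq1$. To the class of $w$ in $(V/W_N)^G$ we attach the cocycle $\eta\mapsto\eta w$. If this is a coboundary in $W_N$, then $w\in W_N+C$. Therefore
\[\dim Z_N\leq1+\dim H^1(\g,W_N).\]

Fix $\xi\in\g\setminus\{0\}$ and $y\in V_1$ with $\xi y\neq0$. For $\lambda\in C$, let $T_\lambda$ be the kernel of $\xi-\lambda$ on $W_N$. It lies in a line over the field of constants of the derivation $\xi$ of $\Frac V$, and $y$ is transcendental over that field. So the subspaces $y^jT_\lambda\subset V_{2N+e}$, for $0\leq j\leq N$, are independent. This gives
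\[\dim T_\lambda\leq\frac{\dim V_{2N+e}}{N+1}=O(N^{d-1}).\]

Evaluation at $\xi$ maps $H^1(\g,W_N)$ to $W_N/\xi W_N$, which has the same dimension as $T_0$. A class in the kernel is represented by a cocycle $c$ with $c(\xi)=0$. The cocycle identity then reads $c([\xi,\eta])=\xi c(\eta)$. So $c$ takes values in the kernel of $p(\xi)$ on $W_N$, where $p$ is the characteristic polynomial of $\operatorname{ad}\xi$. This kernel has dimension at most $\dim\g\cdot\max_\lambda\dim T_\lambda$. Altogether $\dim H^1(\g,W_N)=O(N^{d-1})$.
\end{proof}

For a point $P$ at infinity of $U$, let $\sigma_P$ be the largest slope of $M$ at $P$.

\begin{claim}\label{claim: irr}
We have $\Irr_P(F\calN_N)\geq\sigma_Pr_N-O(N^{d-1})$.
\end{claim}

\begin{proof}[Proof of claim]
We may assume $\sigma_P>0$. Let $F'$ be a field over which $M$ has its Levelt--Turrittin decomposition. The domain $FB\otimes_FF'$ is graded by the weights. Choose a non-zero homogeneous $y\in M\otimes F'$ whose weight has slope $\sigma_P$. Let $T$ be the sum of the homogeneous components of $F\calN_N\otimes F'$ of slope less than $\sigma_P$. The subspaces $y^jT$, for $0\leq j\leq N$, have pairwise disjoint sets of weights, and they lie in $M^{2N+e}\otimes F'$. Hence $\dim T=O(N^{d-1})$, and the claim follows.
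\end{proof}

Apply Fact \ref{fact: index} to $\calN_N$, divide by $r_N$, and let $N$ tend to infinity. Claims \ref{claim: h1} and \ref{claim: irr} give
\[\sum_{P\notin U}\sigma_P\leq\chi(U).\]
In particular $\chi(U)\geq0$, so $U$ is an affine line or a once punctured affine line.

In the first case $\tau$ is a coordinate on $U$, because $d\tau$ does not vanish, and the slopes of $\calM$ at infinity are at most $1$. By Lemma \ref{lem: slope one}, $D$ is locally finite on $\calM$. Since $\calM$ contains generators of $B$, it is locally finite on $B$.

In the second case $\calO(U)=C[w,w^{-1}]$ and $\calM$ has regular singularities. The exact form $d\tau$ does not vanish, so $\tau=t_0+aw^m$ with $t_0\in C$, $a\in C^\times$ and $m\neq0$. The element $t=\tau-t_0$ of $B$ is invertible in $\wt{B}$, hence in $B$. On $U$ we have $tD=\frac{1}{m}w\frac{d}{dw}$. By Fact \ref{fact: index}, $tD$ is locally finite on $\calM$, and therefore on $B$.
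\end{proof}

\subsection{The general case}

Let $D$ now be a surjective $\CC$-derivation of an affine domain $A$ over $\CC$, with slice $\tau$. Let $K=\Frac A$, and let $k$ be its field of constants, that is, the field of rational first integrals. Theorem \ref{theo: no integral} only gives information over $\ol{k}$. To return to $\CC$, we study what happens along a divisor on which a first integral vanishes.

For a finite extension $k'$ of $k$, the ring $K'=K\otimes_kk'$ is a differential field with constants $k'$. Let $A'$ be the normalization of $A$ in $K'$, and $k'A$ the subring generated by $k'$ and $A$.

\begin{lemma}\label{lem: descent}
Let $v$ be the valuation of a height one prime of $A'$.
\begin{enumerate}
\item For $y\in k'A$, the sequence $v(D^jy)$ is bounded below.
\item Suppose that $v$ is non-trivial on $k'$, with valuation ring $R\subset k'$ and uniformizer $\pi$. Let $y\in RA$. If for every $m$ there is $j$ with $D^jy\in\pi^mRA$, then $y$ is algebraic over $k'(\tau)$.
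\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $y=\sum c_ia_i$ with $c_i\in k'$ and $a_i\in A$, then $v(D^jy)\geq\min v(c_i)$.

(2) The derivation $D$ is surjective on the ring $RA$, on which $v\geq0$. Its kernel there is $RA\cap k'=R$, so the kernel of $D^j$ is contained in $R[\tau]$. Suppose that $D^jy=\pi^mb$ with $b\in RA$, and write $b=D^jb'$ with $b'\in RA$. Then $y-\pi^mb'\in R[\tau]$. Thus $y$ is a $v$-adic limit of elements of $k'(\tau)$, and the fields $k'(\tau)$ and $k'(\tau,y)$ have the same residue field.

As $v$ is non-trivial on $k'(\tau)$, this residue field has transcendence degree at most $\trdeg(k'(\tau)/\CC)-1$. If $y$ were transcendental over $k'(\tau)$, the residue field of $K'$ would have transcendence degree at most $\trdeg(K'/\CC)-2$. This is impossible for a height one prime of $A'$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{theo: main}
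Let $A$ be a normal affine domain over $\CC$ with $A^\times=\CC^\times$, and $D$ a $\CC$-derivation of $A$. The following are equivalent:
\begin{enumerate}[(a)]
\item $D$ is surjective and its generic solution is classical,
\item $D$ is locally finite and has a slice,
\item $A=R[\tau]$ is a polynomial ring over a subalgebra $R$, and $D=\frac{\partial}{\partial\tau}+\delta$ for a diagonalizable derivation $\delta$ of $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and keep the notation above. Put $C=\ol{k}$ and $B=CA\subset K\otimes_kC$. This is an affine domain over $C$ on which $D$ is surjective. Its fraction field has constants $C$ and is classical over $C$. So Theorem \ref{theo: no integral} applies.

We first show that $B$ has no unit $t$ with $Dt=1$. Suppose otherwise. Write $t=\tau-t_0$ with $t_0\in C$, and choose $z\in B$ with $Dz=t^{-1}$. This logarithm is transcendental over $C(\tau)$. Choose a finite Galois extension $k'$ of $k$ with $t_0\in k'$ and $t^{-1},z\in k'A$. Let $v$ be the valuation of a height one prime of $A'$. Since $D^jt^{-1}=(-1)^jj!\,t^{-j-1}$, Lemma \ref{lem: descent}(1) gives $v(t)\leq0$.

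Suppose that $v(t)<0$. Then $v(t_0)<0$, so $s=t_0^{-1}\in\pi R$ in the notation of the lemma. The element $1-s\tau=-st$ is invertible in $k'A=RA[\pi^{-1}]$, and is congruent to $1$ modulo $\pi$. It is therefore invertible in $RA$, and $t^{-1}\in\pi RA$. But then Lemma \ref{lem: descent}(2) applies to $\pi^iz$ for large $i$, a contradiction.

So $v(t)=0$ for all $v$, and $t$ is a unit of $A'$. Its norm $\prod_\sigma(\tau-\sigma t_0)$, where $\sigma$ runs over $\operatorname{Gal}(k'/k)$, then belongs to $A^\times=\CC^\times$. This is absurd, as $\tau$ is transcendental over $k$.

Consequently $D$ is locally finite on $B$. To obtain (b), it suffices to show that all its eigenvalues lie in $\CC$, since each element of $A$ is then annihilated by a non-zero element of $\CC[D]$. Let $Dy=\lambda y$, with $y\in B\setminus\{0\}$ and $\lambda\in C^\times$. The exponential $y$ is transcendental over $C(\tau)$. Choose a finite Galois extension $k'$ of $k$ with $\lambda\in k'$ and $y\in k'A$, and let $v$ be as before. As $D^jy=\lambda^jy$, the first part of Lemma \ref{lem: descent} excludes $v(\lambda)<0$. The second part, applied to some $\pi^iy$, excludes $v(\lambda)>0$. Thus $\lambda$ is a unit of $A'$, and so is every non-zero eigenvalue in $k'$ of $D$ on $k'A$.

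Let $\sigma\in\operatorname{Gal}(k'/k)$. For every $j\geq1$, the element $y^j\sigma(y)$ is an eigenvector with eigenvalue $j\lambda+\sigma\lambda$, which is therefore zero or a unit of $A'$. So the regular function $\sigma\lambda/\lambda$ on $\Spec A'$ either is a negative integer or omits all negative integers. In both cases it is constant. The norm of $\lambda$ is then a non-zero constant multiple of a power of $\lambda$. It belongs to $A^\times=\CC^\times$, so $\lambda\in\CC$.

Assume (b), and let $D=D_s+D_n$ be the Jordan decomposition into commuting derivations, with $D_s$ diagonalizable and $D_n$ locally nilpotent. A slice $\tau$ satisfies $D^2\tau=0$, so $D_s\tau=0$ and $D_n\tau=1$. Hence $A=R[\tau]$ with $R=\ker D_n$, and (c) holds with $\delta=D_s|_R$.

Assume (c). If $R_\lambda$ is an eigenspace of $\delta$, then $D$ acts on $R_\lambda[\tau]$ as $\frac{\partial}{\partial\tau}+\lambda$, which is surjective. Moreover $A$ is generated by $\tau$ and finitely many eigenvectors, each of which gives a $G_a$-primitive or $G_m$-primitive extension. This proves (a).
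\end{proof}

\section{Applications}\label{sec: applications}

\subsection{Adding an equation of order one}

An equation of order one usually has non-classical solutions, because of movable branch points. Surjectivity rules these out at the top of a tower.

\begin{proposition}\label{prop: order one}
Let $D$ be a surjective $\CC$-derivation of an affine domain $A$ over $\CC$. If $K=\Frac A$ has transcendence degree at most one over a differential subfield $L$ that is classical over $\CC$, then $K$ is classical over $\CC$.
\end{proposition}

\begin{proof}
We may assume that $L$ is algebraically closed in $K$ and that $K\neq L$. The three types of fields in Fact \ref{fact: matsuda} are classical. Applying that fact to $\ol{L}K$, and descending to a finite extension of $L$, we see that it suffices to show that $D$ preserves the ring of every discrete valuation $v$ of $K$ that is trivial on $L$.

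Suppose that it does not. The completion of $K$ is $L_v((\pi))$, where $L_v$ is finite over $L$ and hence stable under $D$. So $e=1-v(D\pi)$ is at least $2$. Differentiating Laurent series gives
\[v(Dy)=v(y)-e\ \text{ if }v(y)<0,\qquad v(Dy)\geq1-e\ \text{ if }v(y)\geq0.\]
In particular no element of valuation $-e$ has a primitive in $K$. For $m\geq2$, any primitive of an element of valuation $-me$ has valuation $-(m-1)e$.

If $v\geq0$ on $A$, its valuation ring is a localization of the normalization of $LA$, and is stable under $D$ by Fact \ref{fact: seidenberg}. So there is $a\in A$ with $v(a)=-m<0$. Integrating $a^e$ in $A$ a total of $m-1$ times gives an element of $A$ of valuation $-e$. This contradicts surjectivity.
\end{proof}

\begin{corollary}\label{cor: n-2}
A surjective derivation $D$ of $\CC[x_1,\dots,x_n]$ with $n-2$ algebraically independent rational first integrals is locally finite. If $n=2$, then $D=\frac{\partial}{\partial x_1}+ax_2\frac{\partial}{\partial x_2}$ in suitable polynomial coordinates.
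\end{corollary}

\begin{proof}
The field $k(\tau)$ generated by the first integrals and a slice is classical over $\CC$, and $\CC(x_1,\dots,x_n)$ has transcendence degree at most one over it. So Proposition \ref{prop: order one} and Theorem \ref{theo: main} apply. If $n=2$, the ring $R$ of the theorem is a polynomial ring in one variable, by cancellation for curves \cite{AEH}. A diagonalizable derivation of such a ring is $ax_2\frac{\partial}{\partial x_2}$ for a suitable generator $x_2$.
\end{proof}

\subsection{Nested linear systems}

Split the variables into blocks $X_1,\dots,X_m$, and consider a system
\[X_i'=Q_i(X_1,\dots,X_{i-1})X_i+b_i(X_1,\dots,X_{i-1}),\qquad 1\leq i\leq m,\]
where the $Q_i$ are polynomial matrices and the $b_i$ are polynomial vectors. Its generic solution is classical, although it is in general neither Liouvillian nor D-finite. By Theorem \ref{theo: main}, the associated derivation is surjective if and only if it is locally finite and has a slice.

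These systems include the Shamsuddin derivations, a standard source of derivations without non-trivial differential ideals. The next statement shows that those examples are never surjective. For $n=2$, the existence of a Darboux polynomial is \cite[Theorem 2]{GMM}.

\begin{corollary}
Let $n\geq2$, and let $D$ be a surjective derivation of $\CC[x_1,\dots,x_n]$ with classical generic solution. Then there are a non-constant polynomial $y$ and $\lambda\in\CC$ with $Dy=\lambda y$.
\end{corollary}

\begin{proof}
The ring $R$ of Theorem \ref{theo: main} has dimension $n-1\geq1$ and is spanned by eigenvectors.
\end{proof}

\subsection{Algebras closed under integration}

Call a meromorphic function classical if it generates a differential field that is classical over $\CC$.

\begin{corollary}\label{cor: functions}
Let $B$ be a finitely generated $\CC$-algebra of meromorphic functions on a domain of the $t$-plane, containing the derivative and a primitive of each of its elements. Assume that $B$ is generated by classical functions, or that $\dim B\leq2$. Then either all elements of $B$ are of the form $\sum p_j(t)e^{\lambda_jt}$, or there is $t_0\in\CC$ such that they are all locally of the form $\sum (t-t_0)^{\alpha_j}p_j(\log(t-t_0))$.
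\end{corollary}

\begin{proof}
The field $\Frac B$ has constants $\CC$. It is classical over $\CC$: if $\dim B\leq2$, this is Proposition \ref{prop: order one} with $L=\CC(t)$. By Theorem \ref{theo: no integral}, either $\frac{d}{dt}$ or some $(t-t_0)\frac{d}{dt}$ is locally finite on $B$. So the elements of $B$ all satisfy linear equations with constant coefficients, or all satisfy Euler equations centered at $t_0$.
\end{proof}

\section{Remarks on generalizations}\label{sec: generalizations}

One could try to remove two hypotheses from Theorem \ref{theo: main}: that the units are constant, and that the generic solution is classical.

The first is necessary, and it can fail in two ways. On $\CC[t,t^{-1},z]$, the derivation $\frac{\partial}{\partial t}+\frac1t\frac{\partial}{\partial z}$ sends $t^mp(z)$ to $t^{m-1}(mp+p')$. It is surjective but not locally finite, so the second alternative of Theorem \ref{theo: no integral} does occur. On $\CC[s,s^{-1},\tau,y]$, the derivation $\frac{\partial}{\partial\tau}+sy\frac{\partial}{\partial y}$ is surjective, and is locally finite over its field of first integrals but not over $\CC$.

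We do not know whether the second is necessary. It was used only through Proposition \ref{prop: D-finite}. So Cerveau's problem has a positive answer for a given derivation as soon as the coordinates are D-finite over the field generated by the first integrals and a slice. However, that proposition is false for non-classical fields. Let $W$ be the Lambert function, defined by $\tau=We^W$. There are polynomials $p_j$ such that
\[\int\tau^jW\,d\tau=\int W^{j+1}(1+W)e^{(j+1)W}\,dW=\Bigl(\frac{\tau}{W}\Bigr)^{j+1}p_j(W),\]
so all these primitives lie in $\CC(\tau,W)$. Yet $W$ is not D-finite, since its derivatives have poles of unbounded order along $W=-1$. Here condition (\ref{star}) fails along the invariant divisor $W=0$.

This example has movable branch points, and Proposition \ref{prop: order one} shows that it does not come from a surjective derivation of an affine domain. An analogue of that proposition for equations of higher order would complete the solution of Cerveau's problem.

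\begin{thebibliography}{99}

\bibitem{AEH} S. Abhyankar, P. Eakin and W. Heinzer. On the uniqueness of the coefficient ring in a polynomial ring. \emph{J. Algebra}, 23:310--342, 1972.

\bibitem{BEM} J. Berson, A. van den Essen and S. Maubach. Derivations having divergence zero on $R[X,Y]$. \emph{Israel J. Math.}, 124:115--124, 2001.

\bibitem{Bri} M. Brion. Some structure theorems for algebraic groups. In \emph{Algebraic groups: structure and actions}, Proc. Sympos. Pure Math. 94. Amer. Math. Soc., 2017.

\bibitem{Cer} D. Cerveau. D\'erivations surjectives de l'anneau $\CC[x,y]$. \emph{J. Algebra}, 195:320--335, 1997.

\bibitem{Che} S. Chen. Stability problems in symbolic integration. In \emph{Proceedings of ISSAC 2022}. ACM, 2022.

\bibitem{Del} P. Deligne. \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}. Lecture Notes in Math. 163. Springer, 1970.

\bibitem{For} G. Forni. On the Greenfield--Wallach and Katok conjectures in dimension three. In \emph{Geometric and probabilistic structures in dynamics}, Contemp. Math. 469. Amer. Math. Soc., 2008.

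\bibitem{GMM} R. V. Gurjar, K. Masuda and M. Miyanishi. Surjective derivations in small dimensions. arXiv:1211.0744, 2012.

\bibitem{Kat} N. M. Katz. \emph{Exponential sums and differential equations}. Ann. of Math. Studies 124. Princeton University Press, 1990.

\bibitem{Kol} E. R. Kolchin. \emph{Differential algebra and algebraic groups}. Academic Press, 1973.

\bibitem{Mat} M. Matsuda. \emph{First order algebraic differential equations}. Lecture Notes in Math. 804. Springer, 1980.

\bibitem{vdPS} M. van der Put and M. F. Singer. \emph{Galois theory of linear differential equations}. Springer, 2003.

\bibitem{Ris} R. H. Risch. The problem of integration in finite terms. \emph{Trans. Amer. Math. Soc.}, 139:167--189, 1969.

\bibitem{Sei} A. Seidenberg. Derivations and integral closure. \emph{Pacific J. Math.}, 16:167--173, 1966.

\bibitem{Sin} M. F. Singer. Liouvillian solutions of linear differential equations with Liouvillian coefficients. \emph{J. Symbolic Comput.}, 11:251--273, 1991.

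\bibitem{Ste} Y. Stein. On the density of image of differential operators generated by polynomials. \emph{J. Analyse Math.}, 52:291--300, 1989.

\bibitem{Ume} H. Umemura. On the irreducibility of the first differential equation of Painlev\'e. In \emph{Algebraic geometry and commutative algebra, Vol. II}, pages 771--789. Kinokuniya, 1988.

\end{thebibliography}

\end{document}
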